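# Successive Cancellation Decoding of Single Parity-Check Product Codes: Short Proofs by Slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coşkun, Liva, Graell i Amat, Lentmaier, and Pfister showed that, for a single parity-check product code over the binary erasure channel, the block error probability of successive cancellation decoding is at most that of Elias' decoder. This theorem is proved here from the definitions by slicing the erasure pattern along the first dimension, which reduces it to one inclusion of sets. No genie-aided decoder and no bit error events are needed. The same description determines exactly when the inequality is strict. Short proofs are also given for the other three theorems of their paper, on a vanishing erasure threshold and on weight enumerators. Finally, the associated multi-kernel construction is shown to polarize if and only if the reciprocals of the kernel sizes have a divergent sum.

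## I. Introduction

Product codes go back to Elias [1], who decoded them in a single sweep, one dimension after another. Those with single parity-check (SPC) component codes have been studied for their weight distribution and their performance under iterative decoding [2]–[4]. Successive cancellation (SC) decoding comes from the theory of Reed–Muller and polar codes [5], [6]. In [7], it is treated as multistage decoding of a generalized concatenated code.

In [8] and [9], SC decoding was developed for SPC product codes and compared with Elias' decoder over the binary erasure channel (BEC). The main theorem, [9, Theorem 1], states that the block error probabilities satisfy
$$P_{\mathrm{SC}}\le P_{\mathrm E}.$$
The printed proof is brief, but it passes through a third, genie-aided decoder and rests on two further statements. The first, taken from [10], writes the SC block error event as a union of genie-aided bit error events. The second says that every bit erased by the genie-aided decoder is also erased by Elias' decoder. This second statement carries the comparison, and it is used in [9] without proof.

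In this paper, one induction on the number of dimensions replaces both statements. We compare the two actual decoders on whole blocks. Each of them reduces an erasure pattern to a list of patterns with one dimension fewer, and each pattern in the SC list is contained in its counterpart in Elias' list. The recursive view of SC decoding [5]–[7] and monotonicity arguments over the BEC [11, Ch. 3] are standard. The simplification comes from applying them directly to block success.

The other three theorems of [9] are also reproved in full. The threshold result [9, Theorem 2] becomes a telescoping sum, and the enumerator formulas [9, Theorems 3 and 4] become a single character sum. Two side statements, [9, Remark 2] and [9, Lemma 1], turn out to need an extra hypothesis, and we find the exact one in each case. Statement numbers refer to the arXiv version of [9].

Section II defines the codes and the decoders. Section III contains the proof of the main theorem, the equality case, and the threshold result. Weight enumerators are treated in Section IV and polarization in Section V. Section VI concludes the paper.

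## II. Preliminaries

### A. Notation

We write $[a]=\{1,\dots,a\}$, $\oplus$ for addition modulo $2$, and $w_{\mathrm H}$ for the Hamming weight. Arrays are indexed by $[n_1]\times\dots\times[n_m]$, where every $n_\ell\ge2$. For $m=0$, an array has one entry. Operations on arrays are entrywise.

The $s$-th *slice* $\boldsymbol x_s$ of an array $\boldsymbol x$ is obtained by fixing the first coordinate to $s$. Likewise, a set $\mathcal E$ of positions has the slices $\mathcal E_s=\{q:(s,q)\in\mathcal E\}$.

The log-likelihood ratio (LLR) of an output $y$ of a channel $W$ is $\ln\big(W(y|0)/W(y|1)\big)$. The check node operation on LLRs is
$$\mathop{\boxplus}_{s}L_s\triangleq 2\operatorname{atanh}\prod_s\tanh(L_s/2),$$
with $\tanh(\pm\infty)=\pm1$.

### B. Product Codes

The SPC product code $\mathcal C$ with component lengths $n_1,\dots,n_m$ consists of the binary arrays that have even weight on every axis-parallel line. The message occupies the positions $[n_1-1]\times\dots\times[n_m-1]$.

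For $m\geq 1$, put $\nu=n_1$ and let $\mathcal C'$ be the code with component lengths $n_2,\dots,n_m$. The slices of a codeword $\boldsymbol x\in\mathcal C$ belong to $\mathcal C'$ and satisfy
$$\boldsymbol x_1\oplus\dots\oplus\boldsymbol x_\nu=\boldsymbol 0. \tag{1}$$
The message of $\boldsymbol x$ consists of the messages of $\boldsymbol x_1,\dots,\boldsymbol x_{\nu-1}$.

### C. Elias' Decoder and the SC Decoder

Both decoders take an array $\boldsymbol L$ of LLRs. For $m=0$, they decide $0$ if $L>0$, decide $1$ if $L<0$, and declare an erasure if $L=0$. A declared erasure counts as a block error, so decoding may stop there.

For $m\ge1$, each decoder estimates the slices $t=1,\dots,\nu-1$ in turn, by calling itself on $\mathcal C'$ with the input
$$\text{Elias:}\qquad \boldsymbol L_t+\mathop{\boxplus}_{s\ne t}\boldsymbol L_s, \tag{2}$$
$$\text{SC:}\qquad \boldsymbol L_t+(-1)^{\hat{\boldsymbol x}_1\oplus\dots\oplus\hat{\boldsymbol x}_{t-1}}\mathop{\boxplus}_{s>t}\boldsymbol L_s. \tag{3}$$
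Here, $s$ ranges over $[\nu]$, and $\hat{\boldsymbol x}_s\in\mathcal C'$ is the encoding of the message returned by the $s$-th call.

These are the decoders of [8, Sec. III] and [9, Sec. IV]. Unrolled, they treat the information bits $(t_1,\dots,t_m)$ in lexicographic order, and level $\ell$ applies (2) or (3) along dimension $\ell$ with $t=t_\ell$. In [9], the same computation is written with likelihoods, with the last level outermost and the parity position listed first.

## III. Analysis over the Binary Erasure Channel

Over the BEC, the LLR at position $p$ is $0$ if $p$ lies in the erasure pattern $\mathcal E$, and it is $(-1)^{x_p}\infty$ otherwise.

Consider one entry of (2) or (3), when the earlier calls have succeeded. Its second summand is zero if one of the arguments of $\boxplus$ is zero. Otherwise that summand is infinite and, by (1), has the correct sign. Thus the $t$-th call receives the codeword $\boldsymbol x_t$, erased exactly where both summands vanish. Its erasure pattern is
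$$\text{Elias:}\quad \mathcal E_t\cap\bigcup_{s\ne t}\mathcal E_s,\qquad\qquad \text{SC:}\quad \mathcal E_t\cap\bigcup_{s>t}\mathcal E_s. \tag{4}$$

A decoder succeeds precisely when all its calls do. Hence, whichever codeword is sent, *it corrects $\mathcal E$ if and only if it corrects its pattern in (4) for every $t\in[\nu-1]$.* For $m=0$, it corrects only the empty pattern.

### A. Comparison with Elias' Decoder

**Theorem 1.** *For any SPC product code, if Elias' decoder corrects an erasure pattern $\mathcal F$, then the SC decoder corrects every $\mathcal E\subseteq\mathcal F$. In particular, over the BEC with any erasure probability $\epsilon$,*
$$P_{\mathrm{SC}}\le P_{\mathrm E}.$$

*Proof.* We use induction on $m$. For $m=0$, the pattern $\mathcal F$ is empty, and so is $\mathcal E$. For $m\ge1$ and every $t\in[\nu-1]$,
$$\mathcal E_t\cap\bigcup_{s>t}\mathcal E_s\ \subseteq\ \mathcal F_t\cap\bigcup_{s\ne t}\mathcal F_s .$$
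Elias' decoder corrects the right-hand side, because it corrects $\mathcal F$. By induction, the SC decoder corrects the left-hand side. As this holds for every $t$, it corrects $\mathcal E$. Taking $\mathcal E=\mathcal F$ gives the inequality. ∎

This completes the proof of [9, Theorem 1]. The distribution of the erasure pattern played no role.

The description (4) also settles when the inequality is strict. A sufficient condition is stated in [9, Remark 2], where the proof is omitted as tedious.

**Proposition 1.** *Let $m\geq 1$ and $0<\epsilon<1$. Then $P_{\mathrm{SC}}<P_{\mathrm E}$ if and only if $n_\ell\ge3$ for some $\ell\le m-1$.*

*Proof.* Every pattern has positive probability. By Theorem 1, the inequality is therefore strict exactly when the decoders disagree on whether some pattern is corrected.

For $m=1$, both decoders correct exactly the patterns of size at most one. If $n_1=2$, both sets in (4) equal $\mathcal E_1\cap\mathcal E_2$, so agreement on $\mathcal C'$ implies agreement on $\mathcal C$. The decoders thus agree whenever $n_1=\dots=n_{m-1}=2$.

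For the converse, consider a pattern confined to the slices $1$ and $\nu$. Both decoders reduce it to $\mathcal E_1\cap\mathcal E_\nu$ for $t=1$, and to the empty pattern for all other $t$. This has two consequences.

1. By induction on $m$, both decoders fail on the *box* $\{1,n_1\}\times\dots\times\{1,n_m\}$ and correct all its proper subsets.
2. If they disagree on a pattern $\mathcal F$ of $\mathcal C'$, they disagree on the pattern $\{1,\nu\}\times\mathcal F$ of $\mathcal C$.

By the second fact, we may assume that $\nu\ge3$ and $m\ge2$. Split the box $\mathcal B$ of $\mathcal C'$ into nonempty parts $\mathcal B'$ and $\mathcal B''$, and take
$$\mathcal E_1=\mathcal B',\qquad \mathcal E_2=\mathcal B,\qquad \mathcal E_\nu=\mathcal B'',$$
with all other slices empty. Elias' decoder meets $\mathcal B$ at $t=2$ and fails. The SC decoder meets $\mathcal B'$ at $t=1$, $\mathcal B''$ at $t=2$, and empty patterns afterwards, so it succeeds. ∎

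**Remark 1.** The condition in [9, Remark 2] is that $m>1$ and $n_\ell\ge3$ for some $\ell\le m$. The case $\ell=m$ does not suffice: for $(n_1,n_2)=(2,3)$, the two probabilities are equal.

**Example 1.** For the $(9,4)$ code, take $\mathcal E_1=\{3\}$, $\mathcal E_2=\{1,3\}$, and $\mathcal E_3=\{1\}$. Elias' decoder meets the double erasure $\{1,3\}$, whereas the SC decoder meets only $\{3\}$ and $\{1\}$. This is the pattern of [9, Example 2], which the construction above generalizes.

### B. Asymptotic Performance Analysis

The block erasure threshold of a code sequence is the supremum of the values of $\epsilon$ for which $P_{\mathrm{SC}}\to0$. In [9, Theorem 2], it is shown to be zero for the product of $m$ SPC codes of length $m$. That proof controls the iterates of the recursion (5) below by means of two auxiliary parameters. Squaring the iterates removes the need for such control and gives a bound for every code.

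**Theorem 2.** *For any SPC product code over the BEC with erasure probability $\epsilon$,*
$$P_{\mathrm{SC}}^2\ \ge\ \epsilon^2-\sum_{\ell=1}^m\frac{4}{n_\ell(n_\ell+1)} .$$
*For $n_1=\dots=n_m=m$, this reads $P_{\mathrm{SC}}^2\ge\epsilon^2-4/(m+1)$. Hence $\liminf_{m\to\infty}P_{\mathrm{SC}}\ge\epsilon$, and the block erasure threshold of this sequence is zero.*

*Proof.* Distinct lines in the first dimension are disjoint, so the SC pattern in (4) for $t=1$ again has independent, identically distributed erasures. The first information bit is therefore erased with probability $\epsilon_m\le P_{\mathrm{SC}}$, where $\epsilon_0=\epsilon$ and
$$\epsilon_\ell=\epsilon_{\ell-1}\left(1-(1-\epsilon_{\ell-1})^{n_\ell-1}\right). \tag{5}$$
We have
$$\epsilon_{\ell-1}^2-\epsilon_\ell^2\ \le\ 2\,\epsilon_{\ell-1}^2(1-\epsilon_{\ell-1})^{n_\ell-1}\ \le\ \frac{2}{\binom{n_\ell+1}{2}},$$
where the first step uses $1-(1-q)^2\le2q$, and the second uses that the binomial probability $\binom{n+1}{2}e^2(1-e)^{n-1}$ is at most one for $e\in[0,1]$. Summing over $\ell$ gives the claim. ∎

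## IV. Weight Distribution of SPC Product Codes

Let $\boldsymbol G$ generate a binary linear code of dimension $k_1$, and let $\mathcal C$ now be the product of this code with the systematic SPC code of length $\nu$. The input-output weight enumerator function $A^{\mathrm{IO}}_{\mathcal C}(x,z)$ is the sum of $x^iz^w$ over all messages, where $i$ is the weight of the message and $w$ is that of its codeword. The weight enumerator function is $A_{\mathcal C}(z)=A^{\mathrm{IO}}_{\mathcal C}(1,z)$.

Enumerators of two-dimensional SPC product codes were obtained in [2]–[4] through dual codes. In [9, Theorems 3 and 4], the parity of every codeword column is imposed by a sum over signs, and the redundant signs are then removed by a change of basis built from a parity-check matrix. We use the same classical orthogonality relation [12, Ch. 5], but apply it before the rows are encoded. No redundant signs then arise.

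**Theorem 3.** *For $\boldsymbol v\in\{0,1\}^{k_1}$, let*
$$F_{\boldsymbol v}(x,z)\triangleq\sum_{\boldsymbol u\in\{0,1\}^{k_1}}(-1)^{\boldsymbol u\cdot\boldsymbol v}\,x^{w_{\mathrm H}(\boldsymbol u)}z^{w_{\mathrm H}(\boldsymbol u\boldsymbol G)} .$$
*Then*
$$A^{\mathrm{IO}}_{\mathcal C}(x,z)=2^{-k_1}\sum_{\boldsymbol v}F_{\boldsymbol v}(x,z)^{\nu-1}F_{\boldsymbol v}(1,z),\qquad A_{\mathcal C}(z)=2^{-k_1}\sum_{\boldsymbol v}F_{\boldsymbol v}(1,z)^{\nu}.$$

*Proof.* The message $(\boldsymbol u_1,\dots,\boldsymbol u_{\nu-1})$ is encoded into the rows $\boldsymbol u_1\boldsymbol G,\dots,\boldsymbol u_\nu\boldsymbol G$, where $\boldsymbol u_1\oplus\dots\oplus\boldsymbol u_\nu=\boldsymbol 0$. The indicator of this constraint is
$$2^{-k_1}\sum_{\boldsymbol v}\prod_{s=1}^{\nu}(-1)^{\boldsymbol u_s\cdot\boldsymbol v}.$$
Multiply it by $\prod_{s<\nu}x^{w_{\mathrm H}(\boldsymbol u_s)}\prod_{s\le\nu}z^{w_{\mathrm H}(\boldsymbol u_s\boldsymbol G)}$ and sum over all $\boldsymbol u_1,\dots,\boldsymbol u_\nu$. For fixed $\boldsymbol v$, the sum factors over $s$, which gives the first formula. Setting $x=1$ gives the second. ∎

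## V. Relation to Multi-Kernel Polar Codes

In [9, Sec. III], SPC product codes are obtained by freezing inputs of a multi-kernel polar transform. Its kernel of size $\nu$ acts as follows. Send independent uniform bits $X_1,\dots,X_\nu$ over a binary memoryless symmetric channel $W$, with outputs $\boldsymbol Y=(Y_1,\dots,Y_\nu)$, and put $S=X_1\oplus\dots\oplus X_\nu$. The kernel splits $W$ into the channels
$$W^{(0)}:\ S\to\boldsymbol Y,\qquad W^{(t)}:\ X_t\to(\boldsymbol Y,S,X_1,\dots,X_{t-1}),\quad t\in[\nu-1].$$
Splitting successively with $\nu=n_1,\dots,n_m$ gives $n_1\cdots n_m$ channels.

Write $I(W)$ for the mutual information with uniform input. The construction *polarizes* if, for every $\delta\in(0,1)$, the fractions of these channels with $I>1-\delta$ and with $I<\delta$ tend to $I(W)$ and $1-I(W)$, respectively. This is trivially so when $I(W)\in\{0,1\}$. The remaining case is proved in the Appendix.

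**Proposition 2.** *Let $0<I(W)<1$. The construction polarizes if and only if $\sum_{\ell}1/n_\ell=\infty$.*

**Remark 2.** In [9, Lemma 1], polarization is stated for every sequence of finite kernel sizes. Proposition 2 confirms this for bounded sequences, without the numerically checked entropy inequalities used there. It also shows that the statement fails for, e.g., $n_\ell=2\ell^2$. The proof in [9] applies [13, Theorem 1] with the exponent $n_\ell-1$, whereas the limit argument in [13] needs an exponent that does not grow with $\ell$.

## VI. Conclusions

Over the BEC, SC decoding and Elias' decoding differ only in the range of the union in (4). The inequality $P_{\mathrm{SC}}\le P_{\mathrm E}$ follows from this by one induction, and the same description gives the equality case. The threshold and enumerator theorems of [9] each reduce to a short calculation. The comparison proved here is specific to erasures and makes no claim about other channels.

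## Appendix: Proof of Proposition 2

We use Arıkan's martingale [6] in its multi-kernel form [13], together with the standard moment series for the mutual information [11, Ch. 4]. Second moments and power moments have been used to prove polarization in [14] and [15].

Let $B_\ell$ be independent and uniform on $\{0,\dots,n_\ell-1\}$. Put $W_0=W$, $W_m=W_{m-1}^{(B_m)}$, and $I_m=I(W_m)$. By the chain rule, $I_m$ is a martingale in $[0,1]$. It therefore converges almost surely and in mean to a limit $I_\infty$ with expectation $I(W)$. Polarization is equivalent to $I_\infty\in\{0,1\}$ almost surely.

For a channel $V$ with uniform input $X$ and output $Y$, let $D=\mathbb E[(-1)^X\mid Y]$ and $\mu_j=\mu_j(V)=\mathbb E[D^{2j}]$. The binary entropy function $H_2$ satisfies
$$1-H_2\!\left(\frac{1-d}{2}\right)=\sum_{j\ge1}a_jd^{2j},\qquad a_j=\frac{1}{2j(2j-1)\ln2},\qquad \sum_{j\geq 1}a_j=1 .$$
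The variable $D$ of $V^{(0)}$ is a product of $\nu$ independent copies of that of $V$, so $\mu_j(V^{(0)})=\mu_j^\nu$. Hence
$$I(V)=\sum_ja_j\mu_j,\qquad I(V)-I(V^{(0)})=\sum_ja_j(\mu_j-\mu_j^\nu)\ \ge\ a_1\mu_1(1-\mu_1). \tag{6}$$
Moreover, Jensen's inequality and $|D|\le1$ give
$$\sum_ja_j\mu_1^{\,j}\ \le\ I(V)\ \le\ \mu_1. \tag{7}$$

Suppose first that $\sum_\ell1/n_\ell=\infty$, and put $M_m=\mu_1(W_m)$. Martingale increments are orthogonal, and $B_m=0$ has probability $1/n_m$. Thus, by (6),
$$1\ \ge\ \sum_{m\ge1}\mathbb E\big[(I_m-I_{m-1})^2\big]\ \ge\ a_1^2\;\mathbb E\sum_{m\ge1}\frac{M_{m-1}^2(1-M_{m-1})^2}{n_m}.$$
The last series is almost surely finite, so almost surely some subsequence of $M_m$ tends to $0$ or to $1$. By (7), $I_m$ has the same limit along that subsequence. Hence $I_\infty\in\{0,1\}$.

Suppose now that $\sum_\ell1/n_\ell<\infty$. Choose $r$ such that
$$\rho\triangleq\prod_{\ell>r}\left(1-\frac1{n_\ell}\right)>I(W),$$
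and condition on the event $B_1=\dots=B_r=0$, which has positive probability. Then $I_r=\sum_ja_j\mu_j(W)^{n_1\cdots n_r}$, so $0<I_r\le I(W)$.

With conditional probability $\rho$, no later $B_\ell$ is zero. For $t\ge1$, the output of $V^{(t)}$ includes $Y_t$, so $I(V^{(t)})\ge I(V)$. On this event, therefore, $I_\infty\ge I_r>0$. If $I_\infty$ took only the values $0$ and $1$, its conditional mean $I_r$ would be at least $\rho>I(W)$, a contradiction. ∎
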